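\documentclass{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\iso}{\cong}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\HG}[1][G]{\check{H}_{#1}}
\newcommand{\cH}{\check{H}}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\Hom}{Hom}
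\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\W}{W}

\title[Differential Borel equivariant cohomology]{Existence and uniqueness of differential Borel equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For proper actions of an arbitrary Lie group, we show that exactly one functor fits into the character diagram of differential Borel equivariant cohomology. For compact groups this answers a question of Redden. Properness cannot be weakened: every non-proper action receives a map from an action for which no character diagram exists. We also classify all natural extensions having the shape of just one diagonal of the diagram.
\end{abstract}

\maketitle

\section{Introduction}

The differential characters $\cH^n(X)$ of Cheeger--Simons \cite{CS} refine the integral cohomology of a manifold by differential forms. They lie at the center of a hexagon, the character diagram, which Simons--Sullivan \cite{SS} proved is enough to identify the functor $\cH^n$. For a compact Lie group $G$, equivariant versions were built by Redden \cite{Red} and K\"ubel--Thom \cite{KT}. Their diagram is
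\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix@R=3mm@C=4mm{ 0 \ar[dr]&&&&0 \\
&H_G^{n-1}(M;\R/\Z) \ar[dr]^-{j} \ar[rr]^-{-B}&& H_G^{n}(M;\Z) \ar[ur] \ar[dr]\\
H_G^{n-1}(M;\R) \ar[ur] \ar[dr]&& \HG^{n}(M) \ar[ur]^-{I} \ar[dr]^-{R} && H_G^{n}(M;\R) \\
& {\displaystyle \frac{\Omega^{n-1}_G(M)}{\Omega^{n-1}_G(M)_\Z}} \ar[ur]^-{a} \ar[rr]_-{d_G}&& \Omega^{n}_G(M)_\Z \ar[ur]_-{\dR} \ar[dr]\\
0 \ar[ur]&&&&0 }}
\end{equation}
Here $H^*_G$ is Borel cohomology, $(\Omega_G(M),d_G)$ is the Cartan--Weil complex, $\dR$ is the de Rham map, and $B$ is the Bockstein. The subscript $\Z$ selects the closed forms whose de Rham class comes from an integral class. The diagram commutes and its diagonals are exact.

Redden's main theorem \cite[Theorem 1.1]{Red} gives, for compact $G$, a functor with properties \ref{A}--\ref{C} below. He shows that \ref{A} and \ref{C} together characterize it, and leaves open whether \ref{A} alone does \cite[\S4.3]{Red}. In this paper we answer that question and determine the exact range of actions for which the theorem holds. Throughout, $G$ is any second countable Lie group; it may have infinitely many components.

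\begin{thm}\label{thm:Main}
There is a contravariant functor $\HG^*$, from proper $G$-manifolds to graded commutative rings, with the following properties.
\begin{enumerate}[leftmargin=*,label=(\Alph*)]
\item\label{A} It fits naturally into the character diagram \eqref{eq:diagram}.
\item\label{B} Given a homomorphism $\phi\colon G_1\to G_2$, a $\phi$-equivariant map $h\colon M\to M'$ induces maps $h_\phi^*\colon \HG[G_2]^*(M')\to\HG[G_1]^*(M)$ of character diagrams.
\item\label{C} A connection $\Theta$ on a principal $G$-bundle $P\to X$ induces maps $\Theta^*\colon\HG^*(P)\to\cH^*(X)$ of character diagrams.
\end{enumerate}
Any functor from proper $G$-manifolds to graded abelian groups that satisfies \ref{A} is isomorphic to $\HG^*$, by a unique natural isomorphism compatible with the diagram. The product and the maps in \ref{B} and \ref{C} are determined by naturality and their effect on the curvature $R$.
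\end{thm}

One would like to drop the word ``proper.'' The functor $\HG^*$ is in fact defined on all $G$-manifolds. There it retains \ref{B}, \ref{C}, the exact sequence $(j,R)$, and a uniqueness property (Proposition \ref{prop:Unique}). The other diagonal, however, cannot be kept. Note that \ref{A} forces every integral class to be represented by an equivariant form.

\begin{thm}\label{thm:Range}
For a $G$-manifold $M$ and any fixed $n\geq1$, the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item\label{R1} The action on $M$ is proper.
\item\label{R2} For every $G$-manifold $M'$ with an equivariant map to $M$, the map $\dR\colon H^*(\Omega_G(M'))\to H^*_G(M';\R)$ is an isomorphism.
\item\label{R3} For every such $M'$, the real image of each class in $H^n_G(M';\Z)$ is represented by a closed equivariant form.
\end{enumerate}
In particular, a functor satisfying \ref{A} exists on all $G$-manifolds if and only if $G$ is compact.
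\end{thm}

Our uniqueness result comes from a classification in which only one diagonal is given. Call a full subcategory $\sC$ of $G$-manifolds \emph{admissible} if it contains all principal $G$-bundles, or if $G$ is compact and $\sC$ is the category of closed $G$-manifolds.

\begin{thm}\label{thm:Ext}
Let $\sC$ be admissible, let $n\geq 1$, and let $F$ be a contravariant functor from $\sC$ to abelian groups.
\begin{enumerate}[leftmargin=*]
\item\label{E1} Assume all actions in $\sC$ are proper, and that there is a natural exact sequence
\[ 0\to \Omega^{n-1}_G(M)/\Omega^{n-1}_G(M)_\Z \xrightarrow{a'} F(M)\xrightarrow{I'} H^n_G(M;\Z)\to 0.\]
Then there is a unique natural homomorphism $\Phi\colon F\to\HG^n$ with $\Phi a'=a$. It satisfies $I\Phi=\lambda I'$ for a unique integer $\lambda$.
\item\label{E2} Assume instead that there is a natural exact sequence
\[ 0\to H^{n-1}_G(M;\R/\Z)\xrightarrow{j'}F(M)\xrightarrow{R'}\Omega^n_G(M)_\Z\to0.\]
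Then there is a unique natural homomorphism $\Psi\colon\HG^n\to F$ with $R'\Psi=R$. It satisfies $\Psi j=j'\psi_*$ for a unique endomorphism $\psi$ of the abstract group $\R/\Z$.
\end{enumerate}
The invariants $\lambda$ and $\psi$ identify the two groups $\Ext^1$ of natural extensions with $\Z$ and $\End(\R/\Z)$, respectively, and $\HG^n$ corresponds to $1$ in each.
\end{thm}

One consequence is that for $n\geq 2$, even the commutativity of \eqref{eq:diagram} is superfluous: a functor that fits naturally into both exact sequences, with no relation assumed between them, is isomorphic to $\HG^n$. This is false for $n=1$ (Corollary \ref{cor:NoComm} and Example \ref{ex:DegreeOne}). We do not know a reference for Theorem \ref{thm:Ext} or this consequence even when $G$ is trivial.

Section \ref{sec:Model} defines $\HG^*(M)$ by evaluating ordinary differential characters on bundles with connection that map to $M$, and establishes \ref{A}. Properties \ref{B} and \ref{C}, and the Chern--Weil classes, are in Section \ref{sec:Constructions}. Theorem \ref{thm:Range} is proved in Section \ref{sec:Nonproper}, and the uniqueness statements in Section \ref{sec:Uniqueness}. The two facts we need about equivariant forms for non-compact groups are deferred to Appendix \ref{sec:Appendix}.

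Several ideas here come from earlier work. Testing against bundles with connection is the viewpoint of Freed--Hopkins \cite{FH} and Redden. Our definition makes precise the characters sketched in \cite[\S5.1]{Red}; for a holonomy description in degree two see \cite{FP}. Restricting a class to a neighborhood of a cycle, and computing operations on manifold approximations of Eilenberg--MacLane spaces, are the methods of Simons--Sullivan. Other non-equivariant uniqueness theorems are in \cite{BB,BS}. The equivariant characterization by \ref{A} together with \ref{C} is the one adopted in \cite{DGR}.

For non-compact groups, Getzler \cite{Get} gave a larger complex that always computes $H^*_G(M;\R)$, and the failure of the Cartan model for particular groups is well known; see for instance \cite{GPU}. The recent preprint \cite{Stacks} defines equivariant differential cohomology for arbitrary Lie groups through quotient stacks, drawing on Getzler's work. We therefore claim no novelty for the mere definition of such groups. Nor do we claim it for the de Rham theorem for proper actions, which can also be approached through \cite{Get} and the vanishing theorem of \cite{Cra}. What we add is the converse in Theorem \ref{thm:Range}, and the uniqueness and classification results.

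\section{A model via test bundles}\label{sec:Model}

\subsection{Background}
Manifolds are Hausdorff, second countable and without boundary; a \emph{closed} manifold is a compact one. We pass between left and right actions by inversion, so a principal $G$-bundle is the same as a free and proper $G$-manifold. Functors are contravariant, and natural transformations between functors to abelian groups are additive. Singular chains are smooth, each simplex extending to a neighborhood of the standard simplex.

For $n\geq1$, an element of $\cH^n(X)$ is a homomorphism $x\colon Z_{n-1}(X)\to\R/\Z$ for which there is an $n$-form $R(x)$ with $x(\partial b)=\int_bR(x) \bmod \Z$ for all $n$-chains $b$. The map $a$ is integration over cycles, and $j$ is the inclusion of $H^{n-1}(X;\R/\Z)=\Hom(H_{n-1}(X),\R/\Z)$. We put $\cH^0(X)=H^0(X;\Z)$. The functor $\cH^*$ takes values in graded commutative rings and satisfies \eqref{eq:diagram} for the trivial group \cite{CS}.

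We will use the following standard approximations.

\begin{lemma}\label{lem:Approx}\
\begin{enumerate}[leftmargin=*]
\item For every $N$ there is a principal $G$-bundle whose total space $E$ is $N$-connected. It can be taken closed if $G$ is compact.
\item For $k\geq1$, every class in $H^k(X;A)$ is pulled back along a smooth map from $X$ to a $(k-1)$-connected manifold $Y$. One can take $Y$ closed if $X$ is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
Any skeleton of a countable CW complex $L$ is homotopy equivalent to a locally finite polyhedron that is closed in some Euclidean space. An open regular neighborhood is then a manifold with a map to $L$, which can be made as highly connected as we like. If $L$ is finite, the boundary of a smooth compact regular neighborhood in high codimension is a closed manifold with the same property.

The homotopy groups of $BG$ are countable, so it has a countable CW model. Pull the universal bundle back to such a manifold and give it a smooth structure \cite{MW}. For compact $G\subset O(m)$, use a Stiefel manifold. This proves the first part. For the second, choose a model of $K(A,k)$ with one vertex and no other cells below dimension $k$. A map from $X$ lands in a countable subcomplex $L$, which can be taken finite if $X$ is closed. The map lifts up to homotopy to a sufficiently good approximation $Y\to L$.
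\end{proof}

\subsection{Tests and families}
Let $M$ be any $G$-manifold. A \emph{test} of $M$ is a triple $\tau=(P,\Theta,f)$, where $P\to X_\tau$ is a principal $G$-bundle, $\Theta$ is a connection, and $f\colon P\to M$ is equivariant. A morphism $u\colon(P',\Theta',f')\to(P,\Theta,f)$ is an equivariant map with $u^*\Theta=\Theta'$ and $fu=f'$. We write $\bar u$ for the map of bases. Tests can be pulled back along smooth maps to $X_\tau$. They are the maps from manifolds to the differential quotient stack of \cite{FH,Red}.

For a functor $S$ on tests, an element of $\lim S$ is a collection $(s_\tau)$ compatible with all morphisms. We call it a \emph{family}.

Two connections $\Theta_0,\Theta_1$ on $P$ are joined by the connection $(1-t)\Theta_0+t\Theta_1$ on $\R\times P$. We also have a nearly universal test. If $E$ is an $N$-connected principal bundle with connection $\Theta_E$, put
\[ \tau_E=(E\times M,\Theta_E,\pr_M).\]

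\begin{lemma}\label{lem:Zigzag}
Let $N>k$. Let $S$ be a set-valued functor on tests such that $S(u)$ is bijective whenever $\bar u$ induces isomorphisms on integral homology in degrees $\leq k$. Then $\lim S\to S(\tau_E)$ is injective, and $\lim S$ is non-empty if $S(\tau_E)$ is.
\end{lemma}
\begin{proof}
Suppressing projections, there are morphisms
\begin{multline*}
\tau\longleftarrow(E\times P,\Theta,f)\xrightarrow{t=0}\big(\R\times E\times P,(1-t)\Theta+t\Theta_E,f\big)\\
\xleftarrow{t=1}(E\times P,\Theta_E,f)\xrightarrow{1\times f}\tau_E,
\end{multline*}
natural in $\tau$. On bases, the first is a bundle with fiber $E$, and the next two are homotopy equivalences. So $S$ inverts the first three, and we obtain maps $\sigma_\tau\colon S(\tau_E)\to S(\tau)$ natural in $\tau$. Every family satisfies $s_\tau=\sigma_\tau(s_{\tau_E})$, and every $s\in S(\tau_E)$ gives a family $(\sigma_\tau(s))$.
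\end{proof}

A class $c\in H^k_G(M;A)$ determines the family $c_\tau=f^*c\in H^k_G(P;A)=H^k(X_\tau;A)$. An equivariant form $\omega$ determines the family $\omega_\tau\in\Omega(X_\tau)$, by pulling back along $f$ and applying the Weil homomorphism of $\Theta$.

\begin{prop}\label{prop:Limits}
For every $G$-manifold $M$, these constructions give isomorphisms
\[ H^k_G(M;A)\iso\lim_\tau H^k(X_\tau;A),\qquad \Omega_G^k(M)\iso\lim_\tau\Omega^k(X_\tau),\]
and $(d_G\omega)_\tau=d\omega_\tau$.
\end{prop}
\begin{proof}
For $N>k$, the composition $H^k_G(M;A)\to\lim_\tau H^k(X_\tau;A)\to H^k(E\times_GM;A)$ is bijective, and the second map is injective by Lemma \ref{lem:Zigzag}. The statement about forms is Proposition \ref{prop:FH}.
\end{proof}

The de Rham map is characterized by $\dR(\omega)_\tau=[\omega_\tau]$. A real class is the image of an integral one exactly when it vanishes modulo $\Z$. Hence $\omega\in\Omega^k_G(M)_\Z$ if and only if every $\omega_\tau$ has integral periods.

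\begin{defn}
For any $G$-manifold $M$, define the graded commutative ring $\HG^*(M)$ by
\[\HG^n(M)=\lim_\tau\cH^n(X_\tau).\]
An equivariant map $M\to M'$ acts on tests by composition, making $\HG^*$ a functor. The maps $j,a,I,R$ are defined test by test, using Proposition \ref{prop:Limits}.
\end{defn}

\subsection{Exact sequences}
Write $c_\R$ for the real image of an integral class $c$. The identities
\begin{equation}\label{eq:Identities}
\begin{gathered}
Ra=d_G,\qquad Ia=0,\qquad Ij=-B,\qquad \dR(Rx)=(Ix)_\R,\\
a(\alpha)=j(\dR(\alpha)\bmod\Z)\quad\text{if } d_G\alpha=0
\end{gathered}
\end{equation}
hold on every test, and therefore in $\HG^*(M)$.

\begin{prop}\label{prop:ses}
For every $G$-manifold $M$, the sequence
\begin{equation}\label{ses1}\tag{SES 1}
0\longrightarrow H^{n-1}_G(M;\R/\Z)\xrightarrow{\ j\ }\HG^n(M)\xrightarrow{\ R\ }\Omega^n_G(M)_\Z\longrightarrow0
\end{equation}
is exact. If the action is proper, then so is
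\begin{equation}\label{ses2}\tag{SES 2}
0\longrightarrow\frac{\Omega^{n-1}_G(M)}{\Omega^{n-1}_G(M)_\Z}\xrightarrow{\ a\ }\HG^n(M)\xrightarrow{\ I\ }H^n_G(M;\Z)\longrightarrow0,
\end{equation}
and property \ref{A} holds.
\end{prop}
\begin{proof}
The case $n=0$ is immediate, so let $n\geq1$. Since limits are left exact, $j$ is injective with image $\Ker R$, and $a(\alpha)=0$ exactly when $\alpha\in\Omega_G^{n-1}(M)_\Z$. Given $\omega\in\Omega^n_G(M)_\Z$, let $S(\tau)$ be the set of characters on $X_\tau$ with curvature $\omega_\tau$. This is a non-empty torsor under $H^{n-1}(X_\tau;\R/\Z)$, so Lemma \ref{lem:Zigzag} applies with $k=n-1$. It produces a family with curvature $\omega$, which proves \eqref{ses1}.

For a proper action, $\dR$ is an isomorphism by Theorem \ref{thm:deRham}. Given $c\in H^n_G(M;\Z)$, choose $x$ with $\dR(Rx)=c_\R$. Then $c-Ix=-Bu$ for some $u$, and $I(x+ju)=c$. Now suppose $Ix=0$. Then $Rx=d_G\alpha$ for some $\alpha$, so $x-a(\alpha)=ju$ with $Bu=0$. Thus $u=\dR(\beta)\bmod\Z$ for a closed form $\beta$, and $x=a(\alpha+\beta)$. The diagram commutes by \eqref{eq:Identities}.
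\end{proof}

\section{Constructions}\label{sec:Constructions}

The bundle constructions of \cite[\S\S4--5]{Red} act on tests without changing the base. They therefore act on families, and nothing in this section requires properness.

\subsection{Associated bundles}
Let $h\colon M\to M'$ be equivariant for $\phi\colon G_1\to G_2$, and let $\tau=(P,\Theta,f)$ be a test of $M$. Extend the structure group to obtain $P_\phi=P\times_\phi G_2$ with its induced connection $\Theta_\phi$. The map $hf$ extends uniquely along $P\to P_\phi$ to a $G_2$-map $f_\phi\colon P_\phi\to M'$. Put $\tau_\phi=(P_\phi,\Theta_\phi,f_\phi)$ and
\[ (h_\phi^*x)_\tau=x_{\tau_\phi}.\]
The same formula, applied to forms and cohomology, gives maps commuting with $j,a,I,R$. These are the usual maps, because $P\to P_\phi$ covers the identity and pulls $\Theta_\phi$ back to $\phi_*\Theta$. This proves \ref{B}.

\subsection{Connections}
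For a principal bundle $P\to X$ with connection $\Theta$, let $\Theta^*x$ be the value of $x\in\HG^*(P)$ on the test $(P,\Theta,\id)$. On forms this evaluation is the Weil homomorphism, and on cohomology it is the isomorphism $H^*_G(P;A)\iso H^*(X;A)$. This proves \ref{C}. For a test $\tau=(P,\Theta,f)$ of any $M$, we have $x_\tau=\Theta^*f^*x$.

\subsection{Chern--Weil classes}
Let $Q\to M$ be a $G$-equivariant principal $K$-bundle with invariant connection $\Theta_Q$. For a test $(P,\Theta,f)$, pull $\Theta_Q$ back to $f^*Q$ and subtract its contraction with the $\fg$-valued form $\Theta$. The result is $G$-basic, so it descends to a connection on the $K$-bundle $f^*Q/G\to X_\tau$. As computed in \cite[\S\S4.2, 5]{Red}, the characteristic classes and forms of this bundle are the values on $\tau$ of the equivariant ones of $Q$. These formulas do not use compactness. For $K=U(r)$, the Cheeger--Simons Chern characters of the bundles $f^*Q/G$ form a family $\check c_k\in\HG^{2k}(M)$, where ``character'' means the differential character refining the Chern class $c_k$. It refines both the equivariant Chern class and the equivariant Chern form. So \cite[Theorem 1.2]{Red} holds for every action of every Lie group.

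\section{Non-proper actions}\label{sec:Nonproper}

We glue two trivial bundles along infinitely many strips, using transition elements that escape to infinity in $G$. Because they escape, the total space is Hausdorff although the orbit space is not.

\begin{prop}\label{prop:Counter}
Suppose the action on $M$ is not proper, and let $n\geq1$. There is a free $G$-manifold $M'$ with an equivariant map to $M$, and a class in $H^n_G(M';\Z)$ whose real image is not represented by a closed equivariant form.
\end{prop}
\begin{proof}
There are convergent sequences $x_i\to x$ and $y_i=g_ix_i\to y$ in $M$ such that $(g_i)$ has no convergent subsequence. Choose bump functions $\rho_i$ supported in $(\frac1{i+1},\frac1i)$, with $\rho_i=1$ on a non-empty open interval $J_i$. Take charts centered at $x$ and $y$, each with image a Euclidean space. After passing to a subsequence of $(x_i,y_i,g_i)$, we may assume $|x_i|,|y_i|\leq2^{-i}/\|\rho_i\|_{C^i}$ in these charts. Then $\gamma_0=\sum\rho_ix_i$ and $\gamma_1=\sum\rho_iy_i$ are smooth curves $\R\to M$, equal on $J_i$ to $x_i$ and $y_i$, respectively.

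Let $V_0$ and $V_1$ be copies of $G\times\R^2$, with $G$ acting by left multiplication. Choose diffeomorphisms $e_i\colon\R\to J_i$, and form $M'=V_0\cup V_1$ by the identifications
\[ V_0\ni(gg_i,\,s,\,e_i(t))\ \sim\ (g,\,e_i(s),\,t)\in V_1\qquad(g\in G,\ s,t\in\R,\ i\geq 1).\]
The gluing map is an equivariant diffeomorphism between open subsets. Its graph is the union of the closed sets
\[\Gamma_i=\big\{\big((g',s,t'),(g,s',t)\big) : g^{-1}g'=g_i,\ s'=e_i(s),\ t'=e_i(t)\big\}\subset V_0\times V_1.\]
This collection is locally finite, since a compact subset of $G$ contains $g_i$ for only finitely many $i$. So the graph is closed and $M'$ is Hausdorff. It is therefore a manifold, with a free $G$-action. The formulas $(g,s,t)\mapsto g\gamma_0(t)$ on $V_0$ and $(g,s,t)\mapsto g\gamma_1(s)$ on $V_1$ agree on the overlap, because $gg_ix_i=gy_i$. They define an equivariant map $M'\to M$.

The Borel constructions of $V_0$, of $V_1$, and of each of the strips making up $V_0\cap V_1$ are contractible. The Mayer--Vietoris sequence gives, naturally in $A$,
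\[H^1_G(M';A)\iso A^{\NN}/\{\text{constant sequences}\}.\]
Let $\omega\in\Omega^1_G(M')$ be closed. By Theorem \ref{thm:deRham}, $\omega|_{V_k}=d_G\varphi_k$ for some $\varphi_k\in\Omega^0_G(V_k)=C^\infty(\R^2)$. The function $\varphi_0-\varphi_1$ is constant on each strip. Applying the de Rham Mayer--Vietoris sequence to the test $\tau_E$, we see that $\dR(\omega)$ is, up to sign, the sequence of these constants. But
\[\varphi_0(0,e_i(0))-\varphi_1(e_i(0),0)\longrightarrow\varphi_0(0,0)-\varphi_1(0,0)\qquad(i\to\infty).\]
Only convergent sequences arise, so the integral class $c=(1,2,3,\dots)$ is not represented. This settles $n=1$.

For $n>1$, let $T$ be the $(n-1)$-torus with trivial action and top class $\mu$. Suppose $\omega\in\Omega^n_G(M'\times T)$ represented $c\times\mu$. A test $\tau$ of $M'$ gives a test $\tau\times T$ of $M'\times T$, and the fiber integrals $\int_T\omega_{\tau\times T}$ form a family of closed $1$-forms representing $\pm c$. By Proposition \ref{prop:Limits}, this contradicts the case $n=1$. So $M'\times T$ is the required example.
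\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Range}]
A $G$-manifold that maps to a proper one is proper, so \eqref{R1} implies \eqref{R2} by Theorem \ref{thm:deRham}. Clearly \eqref{R2} implies \eqref{R3}, and \eqref{R3} implies \eqref{R1} by Proposition \ref{prop:Counter}. For the last assertion, take $M=\pt$ and use Proposition \ref{prop:ses}.
\end{proof}

\begin{rem}
The obstruction cannot be removed by using a different complex of forms on the non-proper actions only. Let $F$ be any functor on all $G$-manifolds with a natural map $I'\colon F\to H^n_G(-;\Z)$, such that $(F,I')$ restricts to $(\HG^n,I)$ on principal bundles. For $x\in F(M')$, the family $\Theta^*R(f^*x)$ is a closed equivariant form representing $(I'x)_\R$. So $I'$ cannot always be surjective when $G$ is non-compact and $n\geq1$.

On the other hand, Theorem \ref{thm:Range} must quantify over $M'$, since an individual non-proper action can be well behaved. For the discrete group $\Q/\Z$ acting on a point, $\dR$ is an isomorphism.
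\end{rem}

\section{Uniqueness of $\HG^*$}\label{sec:Uniqueness}

Fix an admissible category $\sC$. In either case of the definition, $\sC$ contains all principal bundles with closed base. Also, for $M\in\sC$, it contains $E\times M$ for arbitrarily highly connected $E$. Unless stated otherwise, $n\geq1$ and ``natural'' means natural on $\sC$.

\subsection{Extending natural transformations}

\begin{lemma}\label{lem:Nbhd}
Let $X$ be a manifold.
\begin{enumerate}[leftmargin=*]
\item\label{N1} Any finite union of $(n-1)$-simplices in $X$ has an open neighborhood $U$ with $H^n(U;\Z)=0$.
\item\label{N2} If $K\subset U\subset X$, with $K$ compact and $U$ open, there is an open set $V$ with $K\subset V\subset U$ whose inclusion into $U$ factors smoothly through a closed manifold.
\item\label{N3} Suppose that an element of $\cH^n(X)$, or a form on $X$, pulls back to zero along every map $g\colon Y\to X$ with $Y$ closed and $g^*H^n(X;\Z)=0$. Then it is zero.
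\end{enumerate}
\end{lemma}
\begin{proof}
Part \eqref{N1} is \cite[Fact 2.1]{SS}. For \eqref{N2}, choose a compactly supported smooth function $b\colon U\to[0,1]$ that equals $1$ on $K$, and a regular value $\epsilon\in(0,1)$. Then
\[Y=\{(x,s)\in U\times\R : s^2=b(x)-\epsilon\}\]
is a closed manifold, and its projection to $U$ has the section $s=\sqrt{b-\epsilon}$ over $V=\{b>\epsilon\}$. Combining \eqref{N1} and \eqref{N2}, every point and every $(n-1)$-cycle lies in an open set over which one of the maps in \eqref{N3} has a section. This proves \eqref{N3}.
\end{proof}

The next proposition is the main tool. It says that a natural map into $\HG^n$ need only be defined on topologically trivial elements, and only for bundles over closed manifolds.

\begin{prop}\label{prop:Extend}
Let $F$ be a functor from $\sC$ to abelian groups, let $c\colon F\to H^n_G(-;\Z)$ be natural, and put $F_0=\Ker c$. Suppose we are given homomorphisms $\Phi_0\colon F_0(P)\to\HG^n(P)$, defined and natural for principal bundles $P$ with closed base. Then $\Phi_0$ extends uniquely to a natural transformation $\Phi\colon F\to\HG^n$. If $R\Phi_0=0$, then $R\Phi=0$.
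\end{prop}
\begin{proof}
Fix $x\in F(M)$. Call a test $\sigma=(P,\Theta,f)$ of $M$ \emph{small} if its base is closed and $c(x)_\sigma=0$. For a small test, $f^*x\in F_0(P)$, and we set
\[ y_\sigma=\Theta^*\Phi_0(f^*x)\in\cH^n(X_\sigma).\]
These classes are compatible with morphisms between small tests. Any extension must satisfy $\Phi(x)_\sigma=y_\sigma$, so uniqueness follows from Lemma \ref{lem:Nbhd}\eqref{N3}.

For an arbitrary test $\tau$, call $y\in\cH^n(X_\tau)$ a \emph{solution} if $\bar u^*y=y_\sigma$ for every morphism $u\colon\sigma\to\tau$ with $\sigma$ small. There is at most one solution, again by Lemma \ref{lem:Nbhd}\eqref{N3}, and solutions pull back to solutions. A small test has a solution, and hence so does any test mapping to a small one. With Lemma \ref{lem:Nbhd}\eqref{N2}, this gives:
\begin{itemize}
\item[($*$)] If $c(x)_\tau$ vanishes on a neighborhood of a compact set $K\subset X_\tau$, then $\tau|_V$ has a solution for some open $V\supset K$.
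\end{itemize}

Consider all open sets $V\subset X_\tau$ on which a solution $y_V$ exists. The $y_V$ agree on overlaps, by uniqueness. By ($*$) and Lemma \ref{lem:Nbhd}\eqref{N1}, these sets cover $X_\tau$, and any finite union of $(n-1)$-simplices lies in one of them. Hence the forms $R(y_V)$ glue to a form $\omega$ on $X_\tau$, and the rule $y(z)=y_V(z)$ defines a homomorphism $y\colon Z_{n-1}(X_\tau)\to\R/\Z$. The pair $(y,\omega)$ is compatible with morphisms $u$ of tests, because $\bar u^*y_V$ is a solution over $\bar u^{-1}(V)$.

To see that $y$ is a character, it is enough to check $y(\partial b)=\int_b\omega \bmod\Z$ for a single $n$-simplex $b$. Extend $b$ to a convex open neighborhood $D$ of $\Delta^n$, and pull $\tau$ back to $D$. Since $H^n(D;\Z)=0$, ($*$) shows that all of $\Delta^n$ lies in one set $V$. There the identity holds because $y_V$ is a character.

We have now defined a family $\Phi(x)\in\HG^n(M)$ with $\Phi(x)_\sigma=y_\sigma$ on small tests. Additivity, naturality in $M$, the agreement with $\Phi_0$, and the assertion about curvature all hold on tests that are small for the elements involved. By Lemma \ref{lem:Nbhd}\eqref{N3} they hold on all tests.
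\end{proof}

We will often use the uniqueness statement with $c=0$. It then says that a natural map into $\HG^n$, or into its subfunctor $H^{n-1}_G(-;\R/\Z)$, is determined by its restriction to principal bundles with closed base.

\begin{lemma}\label{lem:Operations}
For $k\geq0$ and any abelian group $A$, every natural endomorphism $\eta$ of $H^k_G(-;A)$ is induced by a unique endomorphism of $A$.
\end{lemma}
\begin{proof}
By naturality, $\eta$ preserves the subgroup $A=\widetilde H^k(S^k;A)$ of $H^k_G(G\times S^k;A)$. This defines an endomorphism of $A$. After subtracting the map it induces, we may assume $\eta$ vanishes on this subgroup, and we must show $\eta=0$. Pulling back to $E\times M$ and restricting to components of the base, it suffices to treat $u\in H^k_G(P;A)=H^k(X;A)$, where $P\in\sC$ is a principal bundle with connected base $X$. If $k=0$, restrict to a fiber.

If $k\geq1$, write $u=g^*\iota$ with $g\colon X\to Y$ as in Lemma \ref{lem:Approx}, and consider
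\[v=\eta(\pr_Y^*\iota)\in H^k_G(P\times Y;A)=H^k(X\times Y;A).\]
It vanishes on $X\times\{y_0\}$, since $\eta(0)=0$. It vanishes on every based $k$-sphere in $\{x_0\}\times Y$, by our normalization, and hence on $\{x_0\}\times Y$ by the Hurewicz theorem. So $v$ comes from $X\wedge Y$. This space has no reduced homology in degrees $\leq k$, so $v=0$. Pulling back along the graph of $g$ gives $\eta(u)=0$.
\end{proof}

Fix a smooth function $\rho\colon S^1\to\R$ and points $p_0,p_1\in S^1$ with $\rho(p_k)=k$. Let $i_k\colon P\to S^1\times P$ be the inclusion at $p_k$. The maps $i_0$ and $i_1$ are equivariantly homotopic.

\begin{lemma}\label{lem:NoFlat}
Every natural transformation $\eta$ from $\Omega^{n-1}_G$ or from $\HG^n$ to $H^{n-1}_G(-;\R/\Z)$ is zero.
\end{lemma}
\begin{proof}
First let the source be $\Omega_G^{n-1}$. For a principal bundle $P$ with closed base and $\alpha\in\Omega^{n-1}_G(P)$, we have
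\[\eta(\alpha)=i_1^*\eta(\rho\alpha)=i_0^*\eta(\rho\alpha)=\eta(0)=0.\]
So $\eta=0$ on all of $\sC$. If the source is $\HG^n$, it follows that $\eta a=0$. By \eqref{ses2}, $\eta$ then vanishes on $\Ker I$ for principal bundles. Now apply the uniqueness in Proposition \ref{prop:Extend} with $c=I$.
\end{proof}

\subsection{The two diagonals}

\begin{proof}[Proof of Theorem \ref{thm:Ext}]
For part \eqref{E1}, apply Proposition \ref{prop:Extend} with $c=I'$ and $\Phi_0=a\circ(a')^{-1}$. The identity $\Phi a'=a$ holds on principal bundles with closed base, hence everywhere, and it determines $\Phi$. The map $I\Phi$ vanishes on $\im a'$, so it is $I'$ followed by a natural endomorphism of $H^n_G(-;\Z)$. By Lemma \ref{lem:Operations}, $I\Phi=\lambda I'$ for a unique $\lambda\in\Z$. The Five Lemma shows that $(\Phi,I')$ identifies $F$ with
\begin{equation}\label{eq:Flambda}
F_\lambda(M)=\{(x,c)\in\HG^n(M)\times H^n_G(M;\Z) : Ix=\lambda c\},
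\end{equation}
the pullback of \eqref{ses2} along multiplication by $\lambda$.

For part \eqref{E2}, two choices of $\Psi$ differ by a natural map $\HG^n\to H^{n-1}_G(-;\R/\Z)$, so they are equal by Lemma \ref{lem:NoFlat}. To construct $\Psi$, let $\widetilde F$ be the fiber product of $F$ and $\HG^n$ over $\Omega^n_G(-)_\Z$. We must split the natural exact sequence
\begin{equation}\label{eq:ToSplit}
0\longrightarrow H^{n-1}_G(-;\R/\Z)\xrightarrow{\ j'\ }\widetilde F\xrightarrow{\ p\ }\HG^n\longrightarrow0.
\end{equation}

Let $P$ be a principal bundle with closed base, and let $\alpha\in\Omega^{n-1}_G(P)$. Choose $w\in\widetilde F(S^1\times P)$ with $pw=a(\rho\alpha)$, and put
\[s(\alpha)=i_1^*w-i_0^*w\in\widetilde F(P).\]
This does not depend on $w$, because $\Ker p$ is homotopy invariant. Thus $s$ is additive and natural, and $ps=a$.

We claim that $s(\alpha)=0$ when $\alpha\in\Omega^{n-1}_G(P)_\Z$. The form $dt\wedge\alpha$ on $\R/\Z\times P$ is then integral, so it is the curvature of some $\xi\in\HG^n(\R/\Z\times P)$. The pullback of $\xi$ to $\R\times P$ has the same curvature as $a(t\alpha)$. Their difference is flat, and so is pulled back from $P$. After subtracting this flat class from $\xi$, we may assume that $\xi$ pulls back to $a(t\alpha)$. Lift $\xi$ to $\widetilde F(\R/\Z\times P)$, and let $w$ be the pullback of the lift along $(\rho\bmod\Z)\times\id_P$. Then $pw=a(\rho\alpha)$. Since $\rho(p_0)\equiv\rho(p_1)\bmod\Z$, we have $i_0^*w=i_1^*w$, which proves the claim.

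By \eqref{ses2}, $s$ now descends to a natural section $\bar s$ of $p$ over $\Ker I\subset\HG^n(P)$. For $w\in\widetilde F(P)$ with $Ipw=0$, define $r_0(w)\in H^{n-1}_G(P;\R/\Z)$ by
\[j'r_0(w)=w-\bar s(pw).\]
Apply Proposition \ref{prop:Extend} to $\Phi_0=jr_0$, with $c=Ip$. The extension is flat, so it has the form $jr$ for a natural map $r\colon\widetilde F\to H^{n-1}_G(-;\R/\Z)$. We have $rj'=\id$ on principal bundles with closed base, hence everywhere. So \eqref{eq:ToSplit} splits, and a section followed by the projection to $F$ is the required $\Psi$.

The map $\Psi j$ takes values in $\Ker R'$. By Lemma \ref{lem:Operations} it equals $j'\psi_*$ for a unique $\psi\in\End(\R/\Z)$. Hence $F$ is the pushout of \eqref{ses1} along $\psi_*$.

Finally, the uniqueness of $\Phi$ and $\Psi$ shows that the pullback along $\lambda$ has invariant $\lambda$, and the pushout along $\psi_*$ has invariant $\psi$. Both constructions take sums to Baer sums. This identifies the two groups $\Ext^1$.
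\end{proof}

\subsection{The character diagram}
The following statement requires no properness, so it applies in particular to the category of all $G$-manifolds. For the trivial group it recovers \cite[Corollary 1.1]{SS}.

\begin{prop}\label{prop:Unique}
Let $n\geq0$, and let $(F,j',R')$ be a natural exact sequence of the form \eqref{ses1}. Suppose there is a natural map $a'\colon\Omega^{n-1}_G\to F$ such that $R'a'=d_G$, and $a'(\alpha)=j'(\dR(\alpha)\bmod\Z)$ for closed $\alpha$. Then there is a unique natural map $\Psi\colon\HG^n\to F$ with $R'\Psi=R$. It is an isomorphism, and $\Psi j=j'$, $\Psi a=a'$.
\end{prop}
\begin{proof}
For $n=0$, both $R$ and $R'$ are isomorphisms. For $n\geq1$, take $\Psi$ and $\psi$ from Theorem \ref{thm:Ext}\eqref{E2}. The difference $\Psi a-a'$ takes values in $\Ker R'$, so it is zero by Lemma \ref{lem:NoFlat}. Every $u\in H^{n-1}_G(G\times S^{n-1};\R/\Z)$ has the form $\dR(\alpha)\bmod\Z$, and then
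\[j'\psi_*u=\Psi ju=\Psi a(\alpha)=a'(\alpha)=j'u.\]
So $\psi=\id$, and $\Psi$ is an isomorphism by the Five Lemma.
\end{proof}

\begin{cor}\label{cor:Unique}
Suppose all actions in $\sC$ are proper. A functor on $\sC$ satisfying \ref{A} is isomorphic to $\HG^*$ by a unique natural isomorphism compatible with the character diagram.
\end{cor}
\begin{proof}
Let $j',a',I',R'$ be its structure maps. Only the identity $I'\Psi=I$ remains to be checked. Since $I'\Psi a=I'a'=0$, Lemma \ref{lem:Operations} and \eqref{ses2} give $I'\Psi=\lambda I$ for an integer $\lambda$. Then $\lambda(Ix)_\R=\dR(R'\Psi x)=\dR(Rx)=(Ix)_\R$ for all $x$. Evaluating on $G\times S^n$ gives $\lambda=1$.
\end{proof}

For compact $G$, this answers the question in \cite[\S4.3]{Red}, both on all $G$-manifolds and on closed ones. It also shows that Redden's groups are canonically the groups of families defined in Section \ref{sec:Model}.

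\begin{cor}\label{cor:NoComm}
Suppose all actions in $\sC$ are proper and $n\geq2$. If a functor $F$ fits into natural exact sequences of both forms \eqref{ses1} and \eqref{ses2}, then $F\iso\HG^n$. No compatibility between the sequences is assumed.
\end{cor}
\begin{proof}
By Theorem \ref{thm:Ext}\eqref{E1}, we may take $F=F_\lambda$ as in \eqref{eq:Flambda}. It suffices to show $\lambda=\pm1$. If not, some prime $\ell$ divides $\lambda$. Let $X$ be the product of a $3$-dimensional lens space with fundamental group $\Z/\ell$ and an $(n-2)$-torus. Choose $c\in H^n(X;\Z)$ of order $\ell$. Then $y=(0,c)\in F_\lambda(G\times X)$ is non-zero, but $f^*y=0$ for every test $\tau=(P,\Theta,f)$ with closed base and $c_\tau=0$.

Let $(j',R')$ be the maps of the other sequence. The form $R'y$ vanishes on all these tests, so it is zero by Lemma \ref{lem:Nbhd}\eqref{N3}. Hence $y=j'u$. Since $j'$ is injective, $u$ vanishes on the same tests, so $u=0$ by the same lemma. This contradicts $y\neq0$.
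\end{proof}

\begin{example}\label{ex:DegreeOne}
Let $G$ be trivial and $n=1$. Then $F_2(X)$ is the group of smooth maps $X\to\R/\Z$ whose class in $H^1(X;\Z)$ is divisible by $2$. It fits into both sequences, with maps $(j,\frac12R)$ and $(a,\frac12I)$. It is not a sheaf, whereas $\cH^1(X)=C^\infty(X,\R/\Z)$ is. So Corollary \ref{cor:NoComm} fails in degree one.
\end{example}

\subsection{The structure maps}
We now work with all proper actions. Naturality in \ref{B} refers to composing $h$ on either side with equivariant maps, for fixed $\phi$. In \ref{C} it refers to connection-preserving bundle maps.

\begin{prop}\label{prop:Structure}
The maps $h^*_\phi$ and $\Theta^*$ are the only natural homomorphisms with their given effect on curvature. The product on $\HG^*$ is the only natural biadditive product with $R(xy)=R(x)\wedge R(y)$.
\end{prop}
\begin{proof}
In each case the difference $\eta$ of two candidates is flat. In degree zero there are no non-zero flat classes. For \ref{C}, we obtain natural maps $\eta\colon\HG^n(P)\to H^{n-1}(X;\R/\Z)$. For \ref{B}, we may evaluate on a test $(P,\Theta,f)$. Since $hf$ factors through $P\to P_\phi$, it suffices to consider the resulting natural maps $\eta\colon\HG[G_2]^n(P_\phi)\to H^{n-1}(X;\R/\Z)$. In both cases, applying $\eta$ to $a(t\alpha)$ over $\R\times X$ shows that $\eta a(\alpha)=0$. By Lemma \ref{lem:Nbhd}\eqref{N1} and \eqref{ses2}, every class lies in the image of $a$ over some neighborhood of any given $(n-1)$-cycle. So $\eta$ vanishes.

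For the product we follow \cite[Theorem 1.2]{SS}. It suffices to show that
\[\eta\colon\HG^p(P)\times\HG^q(P)\longrightarrow H^{p+q-1}(X;\R/\Z)\]
vanishes for principal bundles with connected base $X$. If $p=0$, then $\HG^0(P)=\Z$ and $\eta(1,-)=0$ by Lemma \ref{lem:NoFlat}; the case $q=0$ is symmetric. If $p,q\geq1$, the homotopy argument above shows that $\eta$ depends only on the characteristic classes of its arguments. By Lemma \ref{lem:Approx}, these are pulled back from classes $\iota_1$ and $\iota_2$ on manifolds $Y_1$ and $Y_2$, which are $(p-1)$- and $(q-1)$-connected, respectively. Working on $P\times Y_1\times Y_2$, we obtain a class
\[\eta(\iota_1,\iota_2)\in H^{p+q-1}(X\times Y_1\times Y_2;\R/\Z)\]
that vanishes on $X\times Y_1\times\{y_2\}$ and on $X\times\{y_1\}\times Y_2$. By the K\"unneth theorem, these two subspaces generate the homology in degree $p+q-1$. So the class is zero, and hence so is its pullback to $X$.
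\end{proof}

Proposition \ref{prop:ses}, Section \ref{sec:Constructions}, Corollary \ref{cor:Unique} and Proposition \ref{prop:Structure} together prove Theorem \ref{thm:Main}.

\appendix

\section{Equivariant de Rham theory}\label{sec:Appendix}

We use the Weil model $\Omega_G(M)=(\W(\fg)\otimes\Omega(M))_{\mathrm{basic}}$, which is isomorphic to the Cartan model; see \cite{GS}. A test $\tau=(P,\Theta,f)$ defines a homomorphism
\[\W(\fg)\otimes\Omega(M)\longrightarrow\Omega(P),\qquad w\longmapsto w(\Theta,f),\]
commuting with the differential, the contractions and the action of $G$. If $w$ is basic, then $w(\Theta,f)$ descends to the form $w_\tau$ on $X_\tau$. We rely on two published results.
\begin{itemize}[leftmargin=*]
\item If $G$ has finitely many components, then $w\mapsto(w_\tau)$ is an isomorphism from $\Omega^k_G(M)$ to $\lim_\tau\Omega^k(X_\tau)$ \cite[Theorem 7.28]{FH}.
\item If $G$ is compact, then $\dR\colon H^*(\Omega_G(M))\to H^*_G(M;\R)$ is an isomorphism. This is Cartan's theorem \cite[Theorem 2.5.1]{GS}.
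\end{itemize}

\subsection{Forms as families}

\begin{prop}\label{prop:FH}
The map $\Omega^k_G(M)\to\lim_\tau\Omega^k(X_\tau)$ is an isomorphism for every Lie group $G$.
\end{prop}
\begin{proof}
Let $G_0$ be the identity component, so that $\Omega_G(M)=\Omega_{G_0}(M)^G$. Extension of the structure group embeds each $G_0$-test as an open subset of a $G$-test. By the theorem of Freed--Hopkins for $G_0$, an element $w\in\Omega_{G_0}(M)$ is therefore zero if $w(\Theta,f)=0$ for all $G$-tests. This gives injectivity.

A family $(\omega_\tau)$ for $G$ restricts to a family for $G_0$, which is given by some $w\in\Omega_{G_0}(M)$. A $G$-test $\tau=(P,\Theta,f)$ is also a $G_0$-test, with base $P/G_0$. The extension of this $G_0$-test to $G$ is the pullback of $\tau$ along $P/G_0\to X_\tau$. Hence $w(\Theta,f)$ is the pullback of $\omega_\tau$ to $P$, and in particular it is $G$-invariant. So $(gw-w)(\Theta,f)=0$ for all $g\in G$ and all tests. By the first paragraph $w$ is $G$-invariant, and it induces the given family.
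\end{proof}

\subsection{Proper actions}

\begin{thm}\label{thm:deRham}
If $G$ acts properly on $M$, then $\dR\colon H^*(\Omega_G(M))\to H^*_G(M;\R)$ is an isomorphism.
\end{thm}
\begin{proof}
First let $M=G\times_KS$ be a \emph{tube}, where $K\subset G$ is compact and $S$ is a $K$-manifold. Choose a $K$-invariant projection $\fg\to\fk$. Extension of the structure group is a functor $e$ from $K$-tests of $S$ to $G$-tests of $M$. There is a functor $r$ in the other direction. It sends $(P,\Theta,f)$ to the principal $K$-bundle $f^{-1}(S)\subset P$, with the $\fk$-component of $\Theta$ as connection. Both functors preserve the base, and $re\iso\id$. The test $er(\tau)$ differs from $\tau$ only in its connection. Let $\tilde\tau$ be the test over $\R\times X_\tau$ that joins these two connections linearly; it is natural in $\tau$.

By Proposition \ref{prop:FH}, the fiber integral $(\kappa\omega)_\tau=\int_{[0,1]}\omega_{\tilde\tau}$ defines an operator on $\Omega_G(M)$. Stokes' theorem gives $\id-r^*e^*=d_G\kappa+\kappa d_G$. So $e^*\colon\Omega_G(M)\to\Omega_K(S)$ is a homotopy equivalence. The same tests show that $e^*\colon H^*_G(M;\R)\to H^*_K(S;\R)$ is an isomorphism. Since $e^*$ commutes with $\dR$, the result for tubes follows from Cartan's theorem for $K$.

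Now let $M$ be any proper $G$-manifold. By the slice theorem it has a countable open cover by tubes $U_i$, with a subordinate invariant smooth partition of unity \cite{Pal}, \cite[\S\S2.4--2.5]{DK}. An invariant open subset of a tube is a tube, so all non-empty finite intersections of the $U_i$ are tubes. Fix an $N$-connected principal bundle $E$ with connection. For an invariant open set $U$, let $C(U)$ be the mapping cone of
\[\Omega_G(U)\longrightarrow\Omega(E\times_GU),\qquad\omega\longmapsto\omega_{\tau_E}.\]
In degrees $\leq N$ this map induces $\dR$. So $H^k(C(U))=0$ for $k<N$ when $U$ is a tube. The partition of unity shows that the \v Cech sequence
\[0\longrightarrow C(M)\longrightarrow\prod_iC(U_i)\longrightarrow\prod_{i<j}C(U_i\cap U_j)\longrightarrow\cdots\]
is exact in each degree. The spectral sequence of this double complex gives $H^k(C(M))=0$ for $k<N$. Since $N$ is arbitrary, $\dR$ is an isomorphism.
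\end{proof}

\end{document}
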